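\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{Problem}[Thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\pr}{pr}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\XX{\mathbb{X}}
\def\Fq{\mathbb{F}_q}
\def\mo{\mathscr{O}}
\def\ml{\mathscr{L}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\bC{\mathbf{C}}
\def\bT{\mathbf{T}}
\def\bL{\mathbf{L}}
\def\be{\mathbf{e}}
\def\bDH{\mathbf{DH}}
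\def\bDC{\mathbf{DC}}
\def\tU{\widetilde{U}}
\def\tXi{\widetilde{\Xi}}
\def\tu{\tilde{u}}

\begin{document}

\title[Drinfeld's presentation for weighted projective curves]{Drinfeld's presentation of the double composition algebra of a weighted projective curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou, Jiang and Xiao constructed an epimorphism from the quantum loop algebra of a star-shaped graph onto the double composition algebra of a weighted projective line, and expected it to be injective at least in finite and affine type. We prove that it is injective for every weight type. More generally, we determine defining relations, including the central extension, for the double composition algebra of a curve of any genus over a finite field with weighted rational points. This algebra is the quantum loop algebra of a star-shaped graph with loops at its central vertex.
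\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\mathfrak g$ be a symmetric Kac-Moody algebra. By the work of Ringel \cite{R}, Green \cite{Gr} and Xiao \cite{X}, the Drinfeld-Jimbo relations of $U_v(\mathfrak g)$ are defining relations for the double composition algebra of a quiver. Kapranov \cite{K} discovered that Hall algebras of curves lead instead to relations of the kind that define Drinfeld's quantum loop algebra $U_v(\mathcal L\mathfrak g)$.

Suppose that the Dynkin diagram of $\mathfrak g$ is star-shaped, and let $\XX$ be a weighted projective line \cite{GL} of the corresponding weight type. Schiffmann \cite{S} mapped a positive part $U_v(\hat{\mathfrak n})$ of $U_v(\mathcal L\mathfrak g)$ onto the composition algebra of $\Coh(\XX)$. He proved that this map is injective in finite and affine type, and conjectured that it always is (see \cite[4.6]{S0}). Dou, Jiang and Xiao \cite{DJX} found all the Drinfeld generators in the double Hall algebra, and obtained an epimorphism $\Xi$ from $U_v(\mathcal L\mathfrak g)$ onto the double composition algebra. They left its injectivity open. This suggests the following question.

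\begin{Problem}\label{prob}
Are Drinfeld's relations a complete set of relations for the double composition algebra of every weighted projective line? What replaces them when $\mathbb P^1$ is replaced by a curve of higher genus?
\end{Problem}

\subsection{}
Several cases and variants have been studied. In finite type, Burban and Schiffmann \cite{BS} identified the double composition algebra with a quantum affine algebra by means of a derived equivalence. Lu and Ruan \cite{LR} proved injectivity of the analogous map for $\imath$Hall algebras in finite and affine type. To our knowledge the wild weight types, which are all but a short list, have remained open.

For curves without weights, Schiffmann and Vasserot \cite{SV} described the spherical Hall algebra as a shuffle algebra. Presentations were given by Schiffmann \cite{S2} in genus one and by Negu\c t, Sala and Schiffmann \cite{NSS} in any genus. For weighted curves, Lin \cite{Li} described the vector bundle part by a matrix-valued shuffle product, and noted that he could not identify it with a known algebra. On the algebraic side, Negu\c t \cite{N} and Negu\c t, Sala and Schiffmann \cite{NSS} determined the relations in the shuffle algebra of a quiver. Their theorem is an essential input here.

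\subsection{}
We solve Problem \ref{prob}. Let $\XX$ be a curve of genus $g$ over $\Fq$ with arbitrary weights at finitely many rational points. We show that its double composition algebra is isomorphic to an explicitly presented quantum loop algebra, attached to the star-shaped graph with $g$ loops at the centre (Theorem \ref{main}). There is no genericity assumption on the curve. For $g=0$ it follows that the maps of Dou-Jiang-Xiao and of Schiffmann are isomorphisms for all weight types (Corollary \ref{cor}).

The proof uses no classification of vector bundles. The quantum loop algebra and the double Hall algebra have different triangular decompositions, but each projects onto a common subalgebra, which corresponds to the torsion sheaves. On each side we show that the kernel of this projection contains no nonzero graded ideal. On the Hall side this comes from the positivity of Green's form, and it yields the higher relations without any computation in higher rank. On the loop side it comes from the shuffle algebra, and it yields injectivity. Both arguments adapt the classical use of contravariant forms on quantum groups, as in \cite{Lu}.

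\subsection{}
Sections \ref{s2}, \ref{s3} and \ref{s4} introduce double Hall algebras, quantum loop algebras and weighted curves. The results are stated in Section \ref{s5}. In Section \ref{s6} we check the basic commutation relations in the double Hall algebra. In Section \ref{s7} we characterize the ideal generated by the remaining relations, and in Section \ref{s8} we identify it with the kernel of our map.

Throughout, $v=\sqrt q$, $[r]=(v^r-v^{-r})/(v-v^{-1})$, and all algebras are over $\CC$.

\section{The double Hall algebra}\label{s2}

\subsection{The Hall algebra}
Let $\mathscr A$ be the category of coherent sheaves on a weighted projective curve over $\Fq$ (see Section \ref{s4}). Let $\langle\ ,\ \rangle$ be its Euler form, $(\ ,\ )$ the symmetrized form, and $\widehat Q$ the numerical Grothendieck group. The Hall algebra $\mathbf H$ has a basis $\{u_M\}$ indexed by isomorphism classes. In terms of $\tu_M=|\Aut M|\,u_M$ the product is
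\begin{equation}\label{prod}
\tu_A\tu_B=\frac{v^{\langle A,B\rangle}}{|\Hom(A,B)|}\sum_{\epsilon\in\Ext^1(A,B)}\tu_{M_\epsilon},
\end{equation}
where $M_\epsilon$ is the middle term of $\epsilon$.

\subsection{The reduced Drinfeld double}
We follow \cite{X} and \cite[Section 2]{BS}; the parameter $v$ of \cite{BS} is the inverse of ours. The algebra $\bDH$ is generated by two copies $\mathbf H^\pm$ of $\mathbf H$ and by the group algebra $\bT=\bigoplus_{\alpha\in\widehat Q}\CC K_\alpha$. The relations are $K_\alpha u^\pm_M=v^{\pm(\alpha,M)}u_M^\pm K_\alpha$ and the relations of the Drinfeld double. Written as sums over morphisms, the latter are
\begin{equation}\label{D}
\sum_{\phi:B\to A}v^{\ell(\phi)}\,\tu^-_{\cok\phi}K_{-[\im\phi]}\tu^+_{\ker\phi}
=\sum_{\phi:A\to B}v^{\ell(\phi)}\,\tu^+_{\cok\phi}K_{[\im\phi]}\tu^-_{\ker\phi}
\end{equation}
for all $A,B$, where $\ell(\phi)=\langle\cok\phi,\im\phi\rangle+\langle\im\phi,\ker\phi\rangle$.

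The elements $u_A^-K_\alpha u_B^+$ form a basis of $\bDH$. Those with $A$ and $B$ torsion span a subalgebra. The algebra $\bDH$ is $\widehat Q$-graded by $\deg u^\pm_M=\pm[M]$, and it has an involutive automorphism
$$\omega:\ u^\pm_M\mapsto u_M^\mp,\quad K_\alpha\mapsto K_{-\alpha}.$$

\section{Quantum loop algebras of star-shaped graphs with loops}\label{s3}

\subsection{The graph}\label{graph}
Fix integers $g,n\ge0$ and $p_1,\dots,p_n\ge2$, and complex numbers $\sigma_1,\dots,\sigma_g$ of modulus one. The graph $\Gamma$ has vertex set
$$\Gamma_0=\{*\}\cup\{[i,j]\mid 1\le i\le n,\ 1\le j<p_i\}.$$
Its edges join $*$ to $[i,1]$ and $[i,j]$ to $[i,j+1]$, and there are $g$ loops at $*$. Define multisets $\Sigma_{st}$ as follows: $\Sigma_{**}=\{\sigma_1^{\pm1},\dots,\sigma_g^{\pm1}\}$; $\Sigma_{st}=\{1\}$ if $s\ne t$ are adjacent; and $\Sigma_{st}=\emptyset$ otherwise. Put
$$c_{st}(r)=\delta_{st}(v^r+v^{-r})-\sum_{\sigma\in\Sigma_{st}}\sigma^r,\qquad b_{st}(r)=\frac{[r]}{r}c_{st}(r).$$
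Both are even in $r$. Let $Q=\bigoplus_s\ZZ\alpha_s$. We equip $\widehat Q=Q\oplus\ZZ\delta$ with the symmetric form given by $(\alpha_s,\alpha_t)=c_{st}(0)$ and $(\delta,\widehat Q)=0$. We also put
\begin{gather*}
\eta_{st}(z,w)=\prod_{\sigma\in\Sigma_{st}}(z-v^{-1}\sigma w),\qquad
\zeta_{st}(z,w)=(z-v^2w)^{\delta_{st}}\eta_{st}(z,w),\\
d_{st}=\deg\zeta_{st},\qquad \xi_{st}(z,w)=\frac{\zeta_{st}(w,z)}{(z-w)^{d_{st}}},\qquad G_{st}(w)=\frac{\xi_{st}(1,w)}{\xi_{st}(w,1)}.
\end{gather*}
Then $G_{st}(w)G_{st}(w^{-1})=1$. Since $\Sigma_{st}$ is stable under inversion and has product $1$, the Taylor series of $G_{st}$ is $v^{(\alpha_s,\alpha_t)}\exp\big((v-v^{-1})\sum_{r>0}b_{st}(r)w^r\big)$.

\subsection{The algebra $\tU$}
Let $\tU$ be generated by $x^\pm_{s,k}$, $h_{s,r}$ ($s\in\Gamma_0$, $k\in\ZZ$, $r\in\ZZ\setminus\{0\}$) and the group algebra $\bT$ of $\widehat Q$, subject to the following relations, in which $C=K_\delta$:
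\begin{gather}
[K_\alpha,h_{s,r}]=0,\qquad K_\alpha x^\pm_{s,k}=v^{\pm(\alpha,\alpha_s)}x^\pm_{s,k}K_\alpha,\tag{R1}\\
[h_{s,r},h_{t,r'}]=\delta_{r,-r'}\,b_{st}(r)\frac{C^r-C^{-r}}{v-v^{-1}},\tag{R2}\\
[h_{s,r},x^\pm_{t,k}]=\pm b_{st}(r)\,C^{(r\mp|r|)/2}x^\pm_{t,k+r},\tag{R3}\\
[x^+_{s,k},x^-_{t,l}]=\delta_{st}\frac{C^{-l}\psi_{s,k+l}-C^{-k}\varphi_{s,k+l}}{v-v^{-1}}.\tag{R4}
\end{gather}
Here $\psi_{s,-m}=\varphi_{s,m}=0$ for $m>0$ and, with $K_s=K_{\alpha_s}$,
\begin{align*}
\psi_s(w)&=\sum_{m\ge0}\psi_{s,m}w^m=K_s\exp\Big((v-v^{-1})\sum_{r>0}h_{s,r}w^r\Big),\\
\varphi_s(w)&=\sum_{m\ge0}\varphi_{s,-m}w^m=K_s^{-1}\exp\Big(-(v-v^{-1})\sum_{r>0}h_{s,-r}w^r\Big).
\end{align*}
We grade $\tU$ by $\deg x^\pm_{s,k}=\pm\alpha_s+k\delta$ and $\deg h_{s,r}=r\delta$. Write $\mathsf S$ for the shift $x^+_{t,k}\mapsto x^+_{t,k+1}$. Given (R1), relation (R3) for $x^+$ is equivalent to
\begin{equation}\label{conj}
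\begin{split}
\psi_s(w)\,x^+_{t,k}\,\psi_s(w)^{-1}&=G_{st}(w\mathsf S)\,x^+_{t,k},\\
\varphi_s(Cw)^{-1}x^+_{t,k}\,\varphi_s(Cw)&=G_{st}(w\mathsf S^{-1})\,x^+_{t,k}.
\end{split}
\end{equation}

Let $F^\pm$ be the free algebra on the $x^\pm_{s,k}$, and let $F^\pm_\beta$ be its component of $Q$-degree $\pm\beta$. Let $U^0$ be the $\bT$-algebra generated by the $h_{s,r}$ subject to (R2), with $\bT$ central. It is an iterated Ore extension of $\bT$, hence a domain.

\begin{Lem}\label{free}
(1). Relation (R2) follows from (R1), (R3) and (R4).

(2). Multiplication gives a linear isomorphism $F^-\otimes U^0\otimes F^+\to\tU$.
\end{Lem}

\begin{proof}
Let $r>0$. Apply $\ad h_{s,\pm r}$ to relation (R4) for $[x^+_{t,k},x^-_{t,l}]$, and evaluate the left side by (R3) and (R4). The resulting identities are equivalent to
\begin{align*}
[h_{s,r},\psi_{t,m}]&=0,& [h_{s,r},\varphi_{t,m}]&=-b_{st}(r)(C^r-C^{-r})\varphi_{t,m+r},\\
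[h_{s,-r},\varphi_{t,m}]&=0,& [h_{s,-r},\psi_{t,m}]&=-b_{st}(r)(C^r-C^{-r})\psi_{t,m-r}
\end{align*}
for all $m$. On taking logarithms these are equivalent to (R2). This proves (1).

For (2) we use the diamond lemma. The actions of the $K_\alpha$ and $h_{s,r}$ on the $x^\pm_{t,k}$ commute with each other. So the only overlaps to be checked are $x^+K_\alpha x^-$ and $x^+h_{s,r}x^-$. The first resolves because (R4) is homogeneous, and the second by the equivalence just proved.
\end{proof}

\subsection{The quantum loop algebra}\label{defU}
Attach \emph{colours} $s_1,\dots,s_m\in\Gamma_0$ to variables $z_1,\dots,z_m$. For an ordering $a_1\dots a_m$ of $1,\dots,m$, define a linear map $P\mapsto\{P\}_{a_1\dots a_m}$ from Laurent polynomials to $F^+$ by
$$\{z_1^{k_1}\cdots z_m^{k_m}\}_{a_1\dots a_m}=x^+_{s_{a_1},k_{a_1}}\cdots x^+_{s_{a_m},k_{a_m}}.$$
Put $Z_{ab}=\zeta_{s_as_b}(z_a,z_b)$. The \emph{quadratic relations} are
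\begin{equation}
\{PZ_{12}\}_{12}=(-1)^{d_{s_1s_2}}\{PZ_{21}\}_{21}\tag{R5}
\end{equation}
for all colours and all $P$.

Now let $s_1=s_2=s$ and $s_3=t$, where $\Sigma_{st}\ne\emptyset$ and $s=t$ is allowed. Put
$$A_1=z_1-v^2z_2,\qquad A_2=(-v)^{|\Sigma_{st}|}\eta_{st}(z_2,z_3),\qquad A_3=\eta_{st}(z_3,z_1).$$
These divide $Z_{12}$, $Z_{23}$ and $Z_{31}$ respectively. Since $A_2=A_3$ when $z_1=v^2z_2$, the quotient $\chi=(A_3-A_2)/A_1$ is a polynomial. The \emph{cubic relations} are
\begin{equation}
\Big\{P\frac{Z_{12}Z_{13}Z_{23}}{A_1A_2}\Big\}_{123}=\Big\{P\frac{Z_{31}Z_{32}Z_{12}}{A_3A_1}\Big\}_{312}+\Big\{P\chi\frac{Z_{23}Z_{21}Z_{31}}{A_2A_3}\Big\}_{231}\tag{R6}
\end{equation}
for all $P$. They are a variant of the three-term relations of \cite{NSS}, arranged so that coincidences among the $\sigma_a^{\pm1}$ need no separate treatment.

The \emph{quantum loop algebra} is $U(\Gamma)=\tU/\cJ$, where $\cJ$ is the ideal generated by (R5), (R6) and their images under $x^+_{s,k}\mapsto x^-_{s,-k}$. We define $U(\Gamma^i)$ in the same way from the $i$th branch $\Gamma^i$, whose vertices are the $[i,j]$.

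\begin{remark}\label{usual}
For $g=0$, (R5) is Drinfeld's quadratic relation, and by Proposition \ref{gens} below (R6) may be replaced by the usual Serre relation. So $U(\Gamma)/(C-1)$ is then the algebra $U_v(\mathcal L\mathfrak g)$ of \cite{S,DJX} at $v=\sqrt q$. Likewise $U(\Gamma^i)$ is Drinfeld's presentation of $U_v(\widehat{\mathfrak{sl}}_{p_i})$. Our $h_{s,r}$ is $C^{r/2}$ times the generator used in \cite{Be}.
\end{remark}

\section{Coherent sheaves on weighted projective curves}\label{s4}

\subsection{The category}
Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $\Fq$ with a rational point. A \emph{weighted projective curve} $\XX$ consists of $X$, distinct points $\lambda_1,\dots,\lambda_n\in X(\Fq)$ and weights $p_1,\dots,p_n\ge2$. By Weil's theorem there are numbers $\sigma_a$ of modulus one such that
$$N_r:=|X(\mathbb F_{q^r})|=1+q^r-v^r\sum_{a=1}^g(\sigma_a^r+\sigma_a^{-r}).$$
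From now on $\Gamma$ is defined by these data. Thus $c_{**}(r)=v^{-r}N_r$ for $r>0$.

Let $\Coh(\XX)$ be the hereditary category of parabolic coherent sheaves with $p_i$ steps at $\lambda_i$. We recall some facts from \cite{GL,Li}.

(a). $\Coh(X)$ is a full exact subcategory, closed under extensions. There are commuting shifts $\vec x_i$, and $p_i\vec x_i$ is the twist by $\lambda_i$. Every line bundle has the form $L(\vec y)$ with $L\in\Pic X$ and $\vec y=\sum j_i\vec x_i$, where one may take $0\le j_i<p_i$.

(b). Torsion sheaves have finite length, and there are no nonzero morphisms or extensions between those with disjoint supports. Those supported at $\lambda_i$ form the category of nilpotent representations of the cyclic quiver with $p_i$ vertices. Its simple objects are $S^i_j=\mo(j\vec x_i)/\mo((j-1)\vec x_i)$ for $j\in\ZZ/p_i$.

(c). If $\ml=L(\vec y)$ and $N$ is torsion, then $\Hom(N,\ml)=\Ext^1(\ml,N)=0$. If $N$ is supported at $\lambda_i$, then $\dim\Hom(\ml,N)$ and $\dim\Ext^1(N,\ml)$ are the multiplicities in $N$ of $S^i_{j_i}$ and $S^i_{j_i+1}$ respectively.

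(d). The numerical Grothendieck group, with its symmetric form, is the lattice $\widehat Q$ of \ref{graph}. Here $[L]=\alpha_*+(\deg L)\delta$, $[S^i_j]=\alpha_{[i,j]}$ for $1\le j<p_i$, and $\sum_{j\in\ZZ/p_i}[S^i_j]=\delta$.

\subsection{Line bundles and torsion sheaves}

\begin{Lem}\label{local}
Let $\ml$ be a line bundle and $N$ a torsion sheaf.

(1). If $\Hom(\ml,N)=0$, then $[u^+_\ml,u^-_N]=0$.

(2). If $\Ext^1(N,\ml)=0$, then $u^+_Nu^+_\ml=v^{\dim\Hom(\ml,N)}u^+_\ml u^+_N$.

(3). If $N=\ml'/\ml$, where $\ml'=\ml(l\vec x_i)$ and $0<l<p_i$, then
$$vu^+_Nu^+_\ml-u^+_\ml u^+_N=u^+_{\ml'},\qquad [u^+_{\ml'},u^-_N]=v^{-1}K_{-[N]}u^+_\ml.$$
\end{Lem}

\begin{proof}
Parts (1) and (2) are immediate from \eqref{D} and \eqref{prod}. In (3), fact (c) shows that $\Hom(\ml,N)=0$ and that $\Ext^1(N,\ml)$ and $\Hom(\ml',N)$ are one-dimensional. Each of $\ml$, $\ml'$, $N$ has $q-1$ automorphisms. Now apply \eqref{prod} and \eqref{D}.
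\end{proof}

\section{Main results}\label{s5}

\subsection{}
Let $\bC_i^\pm\subset\mathbf H^\pm$ be the subalgebra generated by the $u^\pm_{S^i_j}$, and $\bT_i\subset\bT$ the one generated by the $K_{\pm[S^i_j]}$, for $j\in\ZZ/p_i$. Put $M_i=\mo(\lambda_i)/\mo(\vec x_i)$. The generators attached to a branch are provided by the following known result.

\begin{Thm}\label{beck}
The space $\mathbf D_i=\bC_i^-\bT_i\bC_i^+$ is a subalgebra of $\bDH$. There is a graded isomorphism $U(\Gamma^i)\to\mathbf D_i$ which fixes the $K_\alpha$, sends $h_{[i,j],\pm r}$ into $\bC_i^\pm$ for $r>0$, and satisfies
\begin{align*}
x^+_{[i,j],0}&\mapsto u^+_{S^i_j},& x^-_{[i,j],0}&\mapsto-vu^-_{S^i_j},\\
x^-_{[i,1],1}&\mapsto u^+_{M_i}K_{-[M_i]},& x^+_{[i,1],-1}&\mapsto-vK_{[M_i]}u^-_{M_i}.
\end{align*}
\end{Thm}

This is the composite of the Drinfeld-Beck isomorphism \cite{Be,Da} with the isomorphism $U_v(\widehat{\mathfrak{sl}}_{p_i})\simeq\mathbf D_i$ of \cite{R,Gr,X}, normalized by a rescaling $x^\pm_{s,k}\mapsto a^kx^\pm_{s,k}$ with $a\in\CC^\times$. The explicit images are due to Hubery \cite{H}; see \cite[Section 6]{DJX}, where they are written with $C=1$. We denote the generators and their images by the same symbols.

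\subsection{}
For the central vertex we put
$$x^+_{*,k}=\sum_{L\in\Pic^kX}u^+_L,\qquad x^-_{*,k}=\frac{-v}{|\Pic^0X|}\sum_{L\in\Pic^{-k}X}u^-_L.$$
We define $h_{*,\pm r}$ for $r>0$ by
$$\exp\Big(\pm(v-v^{-1})\sum_{r>0}h_{*,\pm r}w^r\Big)=\theta^\pm(w):=\sum_{D\ge0}(v^{-1}w)^{\deg D}\,\tu^\pm_{\mo_D},$$
where $D$ runs over the effective divisors on $X$.

The \emph{composition algebra} $\bC^\pm\subset\mathbf H^\pm$, also called the spherical Hall algebra, is generated by the $x^\pm_{*,k}$, the $h_{*,\pm r}$ with $r>0$, and the $\bC_i^\pm$. The \emph{double composition algebra} $\bDC\subset\bDH$ is generated by $\bC^+$, $\bC^-$ and $\bT$. For $g=0$ and $r>0$, $h_{*,r}$ is the element $T_r$ of \cite{S,DJX}, and these are the algebras considered there.

\begin{Thm}\label{main}
For every weighted projective curve $\XX$, the above elements define an isomorphism of algebras
$$\Xi:U(\Gamma)\longrightarrow\bDC.$$
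In particular, $\bDC$ depends only on $q$, the weights and the zeta function of $X$.
\end{Thm}

\subsection{}
Suppose that $g=0$, and let $\mathfrak g$ be the Kac-Moody algebra of $\Gamma$. As in \cite{DJX}, let $U_v(\hat{\mathfrak n})\subset U_v(\mathcal L\mathfrak g)$ be the subalgebra generated by the $x^+_{*,k}$, the $h_{*,r}$ with $r>0$, and the Drinfeld-Jimbo positive parts of the algebras $U_v(\widehat{\mathfrak{sl}}_{p_i})$.

\begin{Cor}\label{cor}
Let $\XX$ be a weighted projective line of any weight type.

(1). The epimorphism $U_v(\mathcal L\mathfrak g)\to\bDC/(C-1)$ of Dou, Jiang and Xiao is an isomorphism.

(2). It restricts to an isomorphism $U_v(\hat{\mathfrak n})\simeq\bC^+$.
\end{Cor}

\begin{remark}
(1). The quantum loop algebra of \cite{DJX} has trivial central charge, whereas $C\ne1$ in $\bDH$. Their theorem is therefore to be read modulo $C-1$. Theorem \ref{main} describes $\bDC$ itself.

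(2). In \cite{S} positive parts are also introduced by generators and relations of their own. Corollary \ref{cor}(2) settles Schiffmann's conjecture for the subalgebra of $U_v(\mathcal L\mathfrak g)$. We make no claim about those shorter presentations.
\end{remark}

\section{Relations in $\bDH$}\label{s6}

In this section we prove the following statement.

\begin{Prop}\label{weak}
The elements of Section \ref{s5} satisfy (R1)--(R4). Hence they define a graded epimorphism $\tXi:\tU\to\bDC$.
\end{Prop}

\subsection{Reductions}
Relation (R1) holds by homogeneity, and (R2) will follow from Lemma \ref{free}. The relations inside one branch hold by Theorem \ref{beck}. The algebras $\mathbf D_i$ commute with each other. So only the relations (R3) and (R4) involving $*$ remain.

The involution $\omega$ sends $h_{s,r}$ to $-h_{s,-r}$, and $x^\pm_{s,k}$ to a multiple of $x^\mp_{s,-k}$ by a scalar independent of $k$. This is clear for $s=*$. For a branch, the rule
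$$x^\pm_{s,k}\mapsto-v^{\mp1}x^\mp_{s,-k},\qquad h_{s,r}\mapsto-h_{s,-r},\qquad K_\alpha\mapsto K_{-\alpha}$$
defines an automorphism of $U(\Gamma^i)$. It agrees with $\omega$ on $\bT_i$ and on the elements displayed in Theorem \ref{beck}, and these generate $U(\Gamma^i)$. So it suffices to check each relation up to $\omega$.

\subsection{The central vertex}
The following computation goes back to Kapranov \cite{K}. We include it to fix the powers of $C$.

\begin{Lem}
Relations (R3) and (R4) hold for $s=t=*$.
\end{Lem}

\begin{proof}
Sum \eqref{D} over $B\in\Pic^kX$ and $A\in\Pic^{-l}X$. For each $B$ and each $D\ge0$ of degree $k+l$, there are $q-1$ morphisms $A\to B$ with cokernel $\mo_D$, all with $A=B(-D)$. They have $\ell(\phi)=-\deg D$. The left side is similar, and we get
$$(q-1)^2\sum_{A,B}[u^+_B,u^-_A]=-(q-1)\,|\Pic^0X|\,\big(C^{-l}\psi_{*,k+l}-C^{-k}\varphi_{*,k+l}\big).$$
This is (R4).

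For $E\ge0$ let $\nu(E)=|\Aut\mo_E|$. If $E\le D$, exactly $\nu(E)$ classes in $\Ext^1(\mo_D,L)$ have middle term $L(E)\oplus\mo_{D-E}$. Likewise, exactly $\nu(E)$ morphisms $L\to\mo_D$ have kernel $L(-E)$ and cokernel $\mo_{D-E}$. These exhaust all extensions and morphisms. So \eqref{prod} and \eqref{D} give
\begin{align*}
\theta^+(w)\,u^+_L&=\sum_{E\ge0}\nu(E)(w/q)^{\deg E}\,u^+_{L(E)}\,\theta^+(w),\\
u^+_L\,\theta^-(Cw)&=\theta^-(Cw)\sum_{E\ge0}\nu(E)(w/q)^{\deg E}\,u^+_{L(-E)}.
\end{align*}
The Euler product over the closed points of $X$ shows that
$$\sum_{E\ge0}\nu(E)(w/q)^{\deg E}=\exp\sum_{r>0}(1-q^{-r})N_r\frac{w^r}{r}=v^{-(\alpha_*,\alpha_*)}G_{**}(w).$$
Summing over $L\in\Pic^kX$ now gives \eqref{conj}.
\end{proof}

\subsection{The central vertex and a branch}
Fix $i$ and write $j$ for $[i,j]$. Put $y_k=x^+_{*,k}$.

\begin{Lem}\label{cross}
We have $[x^-_{j,l},y_k]=0$ for all $j$, and $[x^+_{j,l},y_k]=0$ for $j\ge2$. Moreover, for $\{s,t\}=\{*,1\}$,
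\begin{equation}\label{quad}
x^+_{s,k+1}x^+_{t,l}-v^{-1}x^+_{t,l}x^+_{s,k+1}=v^{-1}x^+_{s,k}x^+_{t,l+1}-x^+_{t,l+1}x^+_{s,k}.
\end{equation}
\end{Lem}

\begin{proof}
Put $y'_k=\sum_{L\in\Pic^kX}u^+_{L(\vec x_i)}$. Apply Lemma \ref{local} with $N=S^i_j$ and $N=M_i$. Parts (1) and (2) show that $y_k$ commutes with all $x^-_{j,0}$, with $x^-_{1,1}$, and with $x^+_{j,0}$ for $j\ge2$. Part (3) gives
\begin{gather}
vx^+_{1,0}y_k-y_kx^+_{1,0}=y'_k=x^+_{1,-1}y_{k+1}-vy_{k+1}x^+_{1,-1},\label{yy}\\
[y'_k,x^-_{1,1}]=-y_{k+1}K_1C^{-1},\qquad[y'_k,x^-_{1,0}]=-K_1^{-1}y_k.\label{yx}
\end{gather}
In $\mathbf D_i$ we have $[x^+_{1,0},x^-_{1,1}]=C^{-1}K_1h_{1,1}$ and $[x^+_{1,-1},x^-_{1,0}]=CK_1^{-1}h_{1,-1}$. Take the commutator of the first equality in \eqref{yy} with $x^-_{1,1}$, and of the second with $x^-_{1,0}$. By \eqref{yx} we obtain
$$[h_{1,1},y_k]=-y_{k+1},\qquad[h_{1,-1},y_{k+1}]=-C^{-1}y_k.$$

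Relation \eqref{quad} is symmetric in $s$ and $t$, so take $s=*$. For $l=-1$ and all $k$ it is \eqref{yy}. If it holds for one $l$ and all $k$, then applying $\ad h_{1,\pm1}$ gives it for $l\pm1$. In the same way we get $[x^-_{1,l},y_k]=0$ and $[x^\pm_{2,l},y_k]=0$ for all $l$.

Finally, suppose that $j\ge2$ and that $y_k$ commutes with all $x^\pm_{j,l}$. Then it commutes with $h_{j,\pm1}$. It also commutes with $x^\pm_{j+1,0}$, hence with all $x^\pm_{j+1,l}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $\{s,t\}=\{*,j\}$. Lemma \ref{cross} and $\omega$ give (R4). If $j\ge2$, then $x^+_{t,l}$ commutes with $K_s$ and with all $x^\pm_{s,k}$. So it commutes with all $h_{s,r}$, which is (R3).

If $j=1$, take the commutator of \eqref{quad} with $x^-_{s,0}$. This shows that \eqref{quad} remains true when the sequence $(x^+_{s,k})_k$ is replaced by $(\psi_{s,k}-C^{-k}\varphi_{s,k})_k$. By (R1), the sequence $(\psi_{s,k})$ satisfies \eqref{quad} for $k<0$, and $(C^{-k}\varphi_{s,k})$ satisfies it for $k\ge0$. Hence each satisfies it for all $k$. In terms of generating series this is \eqref{conj}, with $G_{st}(w)=(v^{-1}-w)/(1-v^{-1}w)$.

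The image of $\tXi$ is generated by $\bT$, the $\mathbf D_i$, the $x^\pm_{*,k}$ and the $h_{*,r}$, so it is $\bDC$.
\end{proof}

\section{The ideal of quadratic and cubic relations}\label{s7}

This section does not involve Hall algebras.

\subsection{The shuffle map}
For $\beta=\alpha_{s_1}+\dots+\alpha_{s_m}$, define $\Upsilon:F^+_\beta\to\CC(z_1,\dots,z_m)$ by
\begin{equation}\label{ups}
\Upsilon\{P\}_{a_1\dots a_m}=\Sym\Big(P\prod_{i<j}\xi_{s_{a_i}s_{a_j}}(z_{a_i},z_{a_j})\Big).
\end{equation}
Here $\Sym$ is the sum over the group $W$ of colour-preserving permutations. This is the usual homomorphism to a Feigin-Odesskii shuffle algebra, so $J^+=\ker\Upsilon$ is a graded ideal of $F^+$. It is stable under multiplying $P$ by $W$-invariant Laurent polynomials. We use the following theorem.

\begin{Thm}[{\cite[Theorem 5.7]{NSS}}]\label{nss}
Consider a finite quiver, with loops allowed, and complex numbers $\mathsf q$ and $t_e$ such that $0<|\mathsf q|<|t_e|<1$ for every arrow $e$. Replace $\xi_{st}(z,w)$ in \eqref{ups} by
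$$\xi'_{st}(z,w)=\Big(\frac{1-z/(\mathsf qw)}{1-z/w}\Big)^{\delta_{st}}\prod_{e:s\to t}\Big(\frac1{t_e}-\frac zw\Big)\prod_{e:t\to s}\Big(1-\frac{t_ew}{\mathsf qz}\Big).$$
Then the kernel $J'$ of the resulting map is generated, as a two-sided ideal of the free algebra, by quadratic and cubic elements.
\end{Thm}

\begin{Prop}\label{gens}
The ideal $J^+$ is generated by (R5) and (R6). This remains true if, for the adjacent $s\ne t$ with $\Sigma_{ss}=\emptyset$, we replace (R6) by the Serre relation
$$\{P\}_{123}+\{P\}_{213}-[2]\big(\{P\}_{132}+\{P\}_{231}\big)+\{P\}_{312}+\{P\}_{321}=0.$$
\end{Prop}

\begin{proof}
\emph{Step 1.} Orient $\Gamma$. Take $\mathsf q=q^{-1}$, $t_e=v^{-1}\sigma_a$ for the $a$th loop, and $t_e=v^{-1}$ for the other arrows. Then $\xi'_{st}=m_{st}n_{st}\xi_{st}$, where $m_{st}$ is a nonzero multiple of a Laurent monomial and $n_{st}=\pm(z-w)^{|\Sigma_{st}|}$. As $|\Sigma_{ss}|$ is even, the signs can be chosen so that $n_{st}(z,w)=n_{ts}(w,z)$. The factors $n_{st}$ then come out of $\Sym$.

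Thus $J^+=\Theta(J')$, where $\Theta$ is the linear automorphism of $F^+$ sending $\{P\}_{1\dots m}$ to $\{P\prod_{a<b}m_{s_as_b}(z_a,z_b)\}_{1\dots m}$. If $e_1,e_2$ are words and $e$ is homogeneous, then $\Theta(e_1ee_2)$ is a multiple of $e_1'e'e_2'$. Here $e'_1,e'_2$ are words, and $e'$ is obtained from $\Theta(e)$ by multiplying by a $W$-invariant monomial. So, by Theorem \ref{nss}, $J^+$ is generated in lengths $m\le3$.

\emph{Step 2.} Fix $m\le3$ colours. Let $R=\CC[z_1^{\pm1},\dots,z_m^{\pm1}]$, and let $M$ be the free $R$-module on symbols $\be_{a_1\dots a_m}$ indexed by the orderings. Let $\mu:M\to\CC(z_1,\dots,z_m)$ be the $R$-linear map sending $\be_{a_1\dots a_m}$ to the product of the $\xi$'s in \eqref{ups}. The space $F^+_\beta$ is the space of $W$-coinvariants of $M$. Averaging over $W$ shows that $J^+\cap F^+_\beta$ is the image of $\ker\mu$.

Let $M'\subset M$ be the submodule generated by the relations (R5), applied in adjacent positions, and (R6), for all numberings of the variables. We have $M'\subset\ker\mu$. This is immediate for (R5). For (R6) it reduces to
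$$\frac1{A_1A_2}=\frac1{A_3A_1}+\frac{\chi}{A_2A_3},$$
because the $d_{s_as_b}$ are odd and the three orderings are even. It remains to prove that $\mu$ is injective on $M/M'$. We check this after localizing at a point of $(\CC^\times)^m$.

\emph{Step 3.} Draw an arrow $a\to b$ if $Z_{ab}$ vanishes at the point. In that case $|z_a/z_b|\in\{v^2,v^{-1}\}$, so there are no $2$-cycles. If there is no arrow $b\to a$, then (R5) makes $\be_{\dots ba\dots}$ a multiple of $\be_{\dots ab\dots}$. If the arrows form no cycle, $M/M'$ is therefore generated by a single ordering in which all arrows point forward, and $\mu$ is injective.

Otherwise there is a $3$-cycle. Its three ratios have product $1$, so their moduli are $v^2,v^{-1},v^{-1}$. Number it as $1\to2\to3\to1$ with $|z_1/z_2|=v^2$. Then $s_1=s_2$ and $\Sigma_{s_1s_3}\ne\emptyset$, and
$$Z_{12}/A_1,\quad Z_{23}/A_2,\quad Z_{31}/A_3,\quad Z_{21},\quad Z_{32},\quad Z_{13}$$
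are units. By (R5), each odd ordering equals an even one times an element of the maximal ideal. Relation (R6) eliminates $\be_{123}$. So $M/M'$ is generated by $\be_{231}$ and $\be_{312}$.

The two ways of reducing $\be_{321}$ give a relation $A_2\be_{231}=\epsilon A_1\be_{312}$ with $\epsilon$ a unit. Since $A_1$ and $A_2$ are coprime, the module defined by this one relation is isomorphic to the ideal $(A_1,A_2)$. It is torsion-free of rank one, so every nonzero map from it to the fraction field is injective. It surjects onto $M/M'$, and hence $\mu$ is injective on $M/M'$.

\emph{Step 4.} In the situation of the last assertion, direct expansion gives
$$\mu(\be_{123}-[2]\be_{132}+\be_{312})=(v^{-3}-v^{-1})\frac{z_3Z_{12}Z_{21}}{\prod_{a<b}(z_a-z_b)}.$$
This is antisymmetric in $z_1,z_2$, so the Serre relation lies in $\ker\mu$. After the odd orderings are reduced, its coefficient of $\be_{123}$ is a unit. Nothing else about (R6) was used in Step 3.
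\end{proof}

\subsection{Commutators}
For $e=\{P\}_{1\dots m}$ and $s\in\Gamma_0$, consider
$$\sum_{a:\,s_a=s}\Big\{P|_{z_a=w}\prod_{b<a}G_{ss_b}(w/z_b)\Big\}_{1\dots\hat a\dots m}.$$
Let $\partial^\infty_{s,j}e$ and $\partial^0_{s,j}e$ be the coefficients of $w^j$ in its expansions at $w=\infty$ and $w=0$. They lie in $F^+$. Apply (R4) to each letter of $e$, and move the resulting $\psi$'s and $\varphi$'s to the left by \eqref{conj}. This gives the finite sum
\begin{equation}\label{comm}
(v-v^{-1})[e,x^-_{s,l}]=\sum_{j\ge0}\Big(C^{-l}\psi_{s,j}\,\partial^\infty_{s,j-l}e-C^{l+j}\varphi_{s,-j}\,\partial^0_{s,-j-l}e\Big).
\end{equation}

\begin{Lem}\label{der}
The ideal $J^+$ is stable under all $\partial^\infty_{s,j}$ and $\partial^0_{s,j}$. If $\beta\ne0$, $e\in F^+_\beta$ and all $\partial^\infty_{s,j}e$ lie in $J^+$, then $e\in J^+$.
\end{Lem}

\begin{proof}
Give the name $w$ to one variable of colour $s$ in $\Upsilon(e)$, and sort the terms of $\Sym$ by the position of $w$. We have $G_{st}(w/z)=\xi_{st}(z,w)/\xi_{st}(w,z)$. It follows that $\sum_j\Upsilon(\partial^\infty_{s,j}e)w^j$ and $\sum_j\Upsilon(\partial^0_{s,j}e)w^j$ are the two expansions of the rational function
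$$\Upsilon(e)\Big/\prod_b\xi_{ss_b}(w,z_b),$$
where $b$ runs over the other variables. Both assertions follow.
\end{proof}

The relations (R1)--(R4) are preserved by the anti-involution
$$\rho:\ x^\pm_{s,k}\mapsto x^\mp_{s,k},\quad h_{s,r}\mapsto C^{-r}h_{s,r},\quad K_s\mapsto K_s,\quad C\mapsto C^{-1}.$$
Put $J^-=\rho(J^+)$. Since $\xi_{st}(z^{-1},w^{-1})=\xi_{ts}(w,z)$, the ideal $J^+$ is stable under the anti-automorphism $x^+_{s,k}\mapsto x^+_{s,-k}$ of $F^+$. So $J^-$ is also the image of $J^+$ under the homomorphism $x^+_{s,k}\mapsto x^-_{s,-k}$.

\begin{Lem}\label{J}
$\cJ=F^-U^0J^++J^-U^0F^+$.
\end{Lem}

\begin{proof}
The space $F^-U^0J^+=\tU J^+$ is a left ideal, and it is stable under right multiplication by $F^+$ and $\bT$. Up to a power of $C$, the operator $\ad h_{s,r}$ multiplies $P$ by the $W$-invariant polynomial $\sum_ab_{ss_a}(r)z_a^r$. So the space is stable under right multiplication by $h_{s,r}$. By \eqref{comm} and Lemma \ref{der}, the same holds for $x^-_{s,l}$. Thus it is a two-sided ideal, and so is its image under $\rho$. Now use Proposition \ref{gens}.
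\end{proof}

\subsection{A characterization of $\cJ$}
Let $\pi:\tU\to U^0$ be the projection given by Lemma \ref{free}(2) and the augmentations of $F^\pm$. It is a map of $U^0$-bimodules and commutes with $\rho$. By Lemma \ref{J}, $\pi(\cJ)=0$.

\begin{Prop}\label{max}
Every graded two-sided ideal of $\tU$ contained in $\ker\pi$ is contained in $\cJ$.
\end{Prop}

\begin{proof}
We first prove the following claim.

$(*)$ \emph{Let $e_1,\dots,e_N\in F^+_\beta$ be linearly independent modulo $J^+$, and let $a_\nu\in U^0$. If $\sum_\nu a_\nu\pi(e_\nu f)=0$ for all $f\in F^-_\beta$, then all $a_\nu$ vanish.}

Grade $U^0$ by giving degree $1$ to each $K_s$ and degree $0$ to $C$ and the $h_{s,r}$. We have $\pi(ex^-_{s,l}f')=\pi([e,x^-_{s,l}]f')$. By \eqref{comm} and induction, for $e\in F^+_\beta$ and $f\in F^-_\beta$,
$$\pi(ef)=K_\beta\,\Pi(e,f)+\text{terms of lower degree},$$
where $\Pi(e,f)$ lies in the commutative ring $\CC[C^{\pm1}][h_{s,r}\mid r>0]$. Let $B(e,f)$ be its value at $C=1$, $h_{s,r}=0$. Then \eqref{comm} gives
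$$(v-v^{-1})B(e,x^-_{s,l}f')=B(\partial^\infty_{s,-l}e,f').$$
By Lemma \ref{der} and induction, $B(e,F^-_\beta)=0$ implies $e\in J^+$. So there are $f_1,\dots,f_N$ with $B(e_\nu,f_\kappa)=\delta_{\nu\kappa}$, and the matrix $(\Pi(e_\nu,f_\kappa))$ has nonzero determinant. If the row vector $(a_\nu)$ were nonzero, its component of top degree would annihilate this matrix. Multiplying by the adjugate shows that this is impossible in the domain $U^0$. This proves $(*)$.

Let $y$ be a homogeneous element of an ideal as in the statement. Choose homogeneous $e_\nu\in F^+$ giving a basis of $F^+/J^+$. By Lemma \ref{J},
$$y\equiv\sum\rho(e_\kappa)\,t_{\kappa\nu}\,e_\nu\pmod{\cJ},\qquad t_{\kappa\nu}\in U^0.$$
Suppose that some $t_{\kappa\nu}\ne0$. Among the $Q$-degrees of the $e_\nu$ that occur, let $\beta$ have least height. The accompanying $e_\kappa$ all have the same $Q$-degree $\gamma$. Let $e\in F^+_\gamma$ and $f\in F^-_\beta$. If $e_\nu$ occurs and has $Q$-degree different from $\beta$, then $e_\nu f$ lies in the left ideal generated by the $x^+_{s,k}$, for degree reasons. Therefore
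$$0=\pi(eyf)=\sum_{e_\kappa\in F^+_\gamma,\ e_\nu\in F^+_\beta}\pi(e\rho(e_\kappa))\,t_{\kappa\nu}\,\pi(e_\nu f).$$
By $(*)$, $\sum_\kappa\pi(e\rho(e_\kappa))t_{\kappa\nu}=0$ for all $e$ and all these $\nu$. Apply $\rho$ and use $(*)$ again. We find that all these $t_{\kappa\nu}$ vanish, a contradiction.
\end{proof}

\section{The kernel of $\tXi$}\label{s8}

Put $\cK=\ker\tXi$. We have to show that $\cK=\cJ$.

\subsection{The torsion part}
Let $I=\Gamma_0\setminus\{*\}$. Let $F_I^\pm\subset F^\pm$ be generated by the $x^\pm_{s,k}$ with $s\in I$. Then $\tU_I=F_I^-U^0F_I^+$ is a subalgebra of $\tU$. Note that it contains the $h_{*,r}$.

The matrix $(c_{st}(r))_{s,t\in I}$ has one tridiagonal block for each branch, with determinant $[rp_i]/[r]\ne0$. So for $r\neq0$ there is a unique element
$$H_r=h_{*,r}+\sum_{s\in I}\gamma_{s,r}h_{s,r}\quad\text{with}\quad c_{*t}(r)+\sum_{s\in I}\gamma_{s,r}c_{st}(r)=0\ \text{ for all }t\in I.$$
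It commutes with $\bT$ and with all generators indexed by $I$. The corner entry of the inverse of the $i$th block is $[r(p_i-1)]/[rp_i]$. Hence $[H_r,H_{r'}]=0$ for $r'\ne-r$, and for $r>0$
\begin{equation}\label{heis}
[H_r,H_{-r}]=\frac{[r]}{rv^r}\Big(N_r-\sum_{i=1}^n\frac{q^{rp_i}-q^r}{q^{rp_i}-1}\Big)\frac{C^r-C^{-r}}{v-v^{-1}}.
\end{equation}
The number in parentheses is positive, because $N_r\ge\max(n,1)$.

\begin{Lem}\label{levi}
$\cK\cap\tU_I=\cJ\cap\tU_I$.
\end{Lem}

\begin{proof}
By Lemma \ref{J} and Proposition \ref{gens}, $\cJ\cap\tU_I$ is the ideal of $\tU_I$ generated by the quadratic and cubic relations with colours in $I$. These hold in $\bDH$, by Theorem \ref{beck} and because the $\mathbf D_i$ commute. So $\tXi$ induces a map on $U_I=\tU_I/(\cJ\cap\tU_I)$, and we must show that it is injective.

Let $U'\subset U_I$ be generated by $\bT$ and the generators indexed by $I$. Multiplication gives a surjection
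$$\CC[K_*^{\pm1}]\otimes\big(U(\Gamma^1)\otimes_{\CC[C^{\pm1}]}\cdots\otimes_{\CC[C^{\pm1}]}U(\Gamma^n)\big)\longrightarrow U'.$$
Its composite with $\tXi$ is injective. This follows from Theorem \ref{beck} and the basis $u_A^-K_\alpha u_B^+$, since $u_Au_B=u_{A\oplus B}$ for torsion sheaves with disjoint supports. So $\tXi$ is injective on $U'$.

A nonzero $y\in U_I$ can be written as $\sum_\nu H^\nu y_\nu$, with distinct ordered monomials $H^\nu$ in the $H_r$ and with $0\ne y_\nu\in U'$. By \eqref{heis}, $\ad H_{-r}$ acts on such sums as a nonzero multiple of $(C^r-C^{-r})\,\partial/\partial H_r$. Choose $H^\nu$ of largest total degree and apply the corresponding commutators. If $\tXi(y)=0$, we find that $\tXi(y_\nu)$ is killed by a nonzero element of $\CC[C^{\pm1}]$. But $\bDH$ is free over this ring, so $y_\nu=0$, a contradiction.
\end{proof}

\subsection{Ideals of $\bDC$}
For $g=0$ the next lemma is contained in \cite{BS}.

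\begin{Lem}\label{tri}
$\bDC=\bC^-\bT\bC^+$.
\end{Lem}

\begin{proof}
Let $\bL=\tXi(\tU_I)$. It is generated by $\bT$, the $u^\pm_{S^i_j}$ and the $H_r$, and it is stable under $\omega$. We have $H_{\pm r}\in\bC^\pm$ for $r>0$. So Theorem \ref{beck} and \eqref{heis} give $\bL\subset\bC^-\bT\bC^+$.

Let $V$ be the span of the elements $\sum_{L\in\Pic^kX}u^+_{L(\vec y)}$, for all $k$ and $\vec y$. By Lemma \ref{local}(3), each of these is obtained from some $x^+_{*,k'}$ by successive $v$-commutators with elements $u^+_{S^i_j}$. Hence $V\subset\bC^+$. As $H_r$ commutes with the $u^+_{S^i_j}$, we also get $[H_r,V]\subset\CC[C^{\pm1}]V$. Lemma \ref{local} gives the commutation rule between $u^\pm_{S^i_j}$ and $u^+_\ml$ for every line bundle $\ml$. Together these show that $\bL V=V\bL$.

It follows that $\tXi(F^+)$ is contained in both $\bL\bC^+$ and $\bC^+\bL$. Applying $\omega$ gives $\tXi(F^-)\subset\bC^-\bL$. Thus $\bDC=\tXi(F^-U^0F^+)\subset\bC^-\bL\bC^+\subset\bC^-\bT\bC^+$.
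\end{proof}

Let $\pi_0:\bDH\to\bT$ be the projection which kills $u_A^-K_\alpha u_B^+$ unless $A=B=0$. It is a map of $\bT$-bimodules.

\begin{Prop}\label{green}
The only graded two-sided ideal of $\bDC$ contained in $\ker\pi_0$ is zero.
\end{Prop}

\begin{proof}
Choose a translation-invariant total order on $\widehat Q$ which compares first the rank and then the degree, where $\delta$ has degree $1$ and $S^i_j$ has degree $1/p_i$. Every nonzero sheaf then has positive class. We claim that for $[A]=[B]=\beta$,
\begin{equation}\label{lead}
K_\beta\,\pi_0(u^+_Bu^-_A)\in\frac{\delta_{A,B}}{|\Aut A|}+\sum_{\alpha>0}\CC K_\alpha.
\end{equation}
We argue by induction on the rank of $B$, and then on the length of its torsion subsheaf. Apply $\pi_0$ to \eqref{D}. On the left only isomorphisms contribute, and they give $\delta_{A,B}|\Aut A|K_{-\beta}$. On the right, $\phi=0$ gives $\pi_0(\tu^+_B\tu^-_A)$. If $\phi\ne0$, then either $\cok\phi$ has smaller rank than $B$, or it has the same rank and a shorter torsion subsheaf. By induction, such a $\phi$ contributes an element of $K_{2[\im\phi]-\beta}\sum_{\alpha\ge0}\CC K_\alpha$. This proves \eqref{lead}.

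The generators of $\bC^+$ are real combinations of the $u_M^+$. So we can choose a homogeneous basis $\{e_\nu\}$ of $\bC^+$ consisting of such combinations. Take finitely many $e_\nu$ of the same degree $\beta$. By \eqref{lead}, the matrix $\big(K_\beta\pi_0(e_\nu\omega(e_{\nu'}))\big)$ has entries in the ring $\sum_{\alpha\ge0}\CC K_\alpha$. Its constant term is the Gram matrix for Green's form $(u_A,u_B)=\delta_{A,B}/|\Aut A|$, which is positive definite. So its determinant is nonzero.

Suppose that $y\ne0$ is a homogeneous element of an ideal as in the statement. By Lemma \ref{tri}, $y=\sum\omega(e_\kappa)t_{\kappa\nu}e_\nu$ with $t_{\kappa\nu}\in\bT$. Let $\beta$ be the least degree of an $e_\nu$ that occurs, and $\gamma$ the degree of the accompanying $e_\kappa$. An element of $\bDH$ of positive degree lies in the left ideal generated by the $u^+_B$ with $B\neq0$. So for $\deg e_{\kappa'}=\gamma$ and $\deg e_{\nu'}=\beta$,
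$$0=\pi_0\big(e_{\kappa'}\,y\,\omega(e_{\nu'})\big)=\sum_{\deg e_\kappa=\gamma,\ \deg e_\nu=\beta}\pi_0(e_{\kappa'}\omega(e_\kappa))\,t_{\kappa\nu}\,\pi_0(e_\nu\omega(e_{\nu'})).$$
Let $\kappa'$ and $\nu'$ run over the finitely many indices that occur. The two outer matrices have nonzero determinants over the commutative domain $\bT$. Hence these $t_{\kappa\nu}$ vanish, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\pr:\bDH\to\bDH$ be the projection which kills $u_A^-K_\alpha u_B^+$ unless $A$ and $B$ are both torsion. Let $\widetilde{\pr}:\tU\to\tU_I$ be the projection which kills $fte$, for words $f\in F^-$, $e\in F^+$ and $t\in U^0$, whenever $e$ or $f$ contains a letter of colour $*$. Then
$$\pi=\pi\circ\widetilde{\pr},\qquad\pi_0=\pi_0\circ\pr,\qquad\pr\circ\,\tXi=\tXi\circ\widetilde{\pr}.$$
The first two identities are clear. For the third, note that $\pr$ fixes $\tXi(\tU_I)$ pointwise. If $e$ contains a letter of colour $*$, then the degree of $\tXi(e)$ has positive rank. So $\tXi(e)$ lies in the left ideal spanned by the $u^-_AK_\alpha u^+_B$ with $B$ of positive rank, and $\pr$ kills this left ideal. The case of $f$ is symmetric.

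Let $y\in\cK$. Then $\widetilde{\pr}(y)\in\cK\cap\tU_I$, which is contained in $\cJ$ by Lemma \ref{levi}. So $\pi(y)=\pi(\widetilde{\pr}(y))=0$. Thus $\cK$ is a graded ideal contained in $\ker\pi$, and Proposition \ref{max} gives $\cK\subset\cJ$.

Conversely, Lemma \ref{J} shows that $\widetilde{\pr}(\cJ)\subset\cJ\cap\tU_I$, which is contained in $\cK$ by Lemma \ref{levi}. So $\pr$ kills $\tXi(\cJ)$, and hence so does $\pi_0$. As $\tXi$ is surjective, $\tXi(\cJ)$ is a graded ideal of $\bDC$. It is zero by Proposition \ref{green}. Therefore $\cK=\cJ$, and $\tXi$ induces the isomorphism $\Xi$. \qed

\subsection{Proof of Corollary \ref{cor}}
By Remark \ref{usual}, reducing $\Xi$ modulo $C-1$ gives an isomorphism $U_v(\mathcal L\mathfrak g)\to\bDC/(C-1)$. It agrees with the map of \cite{DJX} on the $K_s^{\pm1}$, the $x^\pm_{*,k}$ and the $x^\pm_{[i,j],0}$. These elements generate $U_v(\mathcal L\mathfrak g)$, as one sees by using (R4) and (R3) alternately along each branch. This proves (1).

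By Lemma \ref{tri}, $\bDC\simeq\bC^-\otimes\bT\otimes\bC^+$, so $\bC^+$ embeds in $\bDC/(C-1)$. By the definitions and Theorem \ref{beck}, its image is the image of $U_v(\hat{\mathfrak n})$. This proves (2). \qed

\end{document}
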